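\documentclass[12pt]{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{A sum rule for the focusing of light by left-handed materials and by any other passive lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum rule is derived for the transmission of evanescent waves through an arbitrary linear passive lens. It follows from Maxwell's equations, contains no parameter of the lens, and holds at any ratio of the wavelength to the dimensions of the system. It implies that the logarithmic relation between resolution and bandwidth, known for a left-handed slab, cannot be overcome by any design with the same working distance. The constant in the sum rule is the best possible. For a smoothly switched source an idealized Veselago lens has asymptotically the highest resolution of all reciprocal passive lenses.
\end{abstract}

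\end{frontmatter}

Veselago \cite{ve} discovered that a flat slab of a left-handed material (LHM) with $\epsilon=\mu=-1$ acts as a lens. If the slab occupies the layer $0<z<d$, the rays leaving a point at $z=-a$ meet again at $z=d+b$, where $a+b=d$. For any lens we call the total free space $L=a+b$ between the object and the image the working distance.

Pendry \cite{pen} argued that this slab also restores the evanescent waves (EW's), so that its image is perfect. Pokrovsky and Efros \cite{pe} constructed a scalar diffraction theory for the LHM, valid at short wavelengths, and found instead that the foci are smeared over about a wavelength. The two answers are now understood as different limits. The EW's are restored by two weakly coupled surface modes \cite{hal,gs}, and the largest restored wave number $Q$ grows only logarithmically as the absorption or the detuning decreases \cite{smi,mer,pn}. It also grows logarithmically with the time of illumination \cite{gs}, including illumination at a complex frequency \cite{kka}. Lind-Johansen, Seip and Skaar \cite{lss} optimized a homogeneous slab over all causal passive dispersion laws. For a small relative bandwidth $\Delta/\omega$ they obtained $Qd\approx\ln(2\omega/\Delta)$.

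These results start from the transmission coefficient of a slab. However, EW's can also be transmitted by multilayers \cite{ram}, photonic crystals \cite{luo} and resonant sheets \cite{mta}. A calculation for the slab does not tell whether some other structure could do much better at the same working distance.

Here we show that none can. The lens may be inhomogeneous, anisotropic, spatially dispersive or nonreciprocal, and it may have any thickness and any losses, including none. We first express the image through the Green function of the vacuum regions. We then prove a sum rule, Eq.~(\ref{sum}), and deduce limits on the resolution, Eqs.~(\ref{res}) and (\ref{res2}). These are applied to the Veselago lens and to the focus of a point source.

We put $\epsilon_0=\mu_0=c=1$ and take all fields proportional to $e^{st}$, with $s=\gamma-i\omega$ and $\gamma>0$. The stationary response is the limit $\gamma\to+0$. The lens is confined to $0\le z\le d$. Square integrable sources $j=({\bf j}_e,{\bf j}_m)$ in the vacuum outside create there a field $\psi=({\bf E},{\bf H})=G(s)j$, which obeys
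\begin{equation}
s{\bf E}-\nabla\times{\bf H}={\bf j}_e,\qquad
s{\bf H}+\nabla\times{\bf E}={\bf j}_m .
\end{equation}
We write $(X,Y)=\int X\cdot Y\,dV$, where the integral is over both vacuum half-spaces, and $\|X\|^2=(X^*,X)$. Only three properties of the lens are assumed.

(i) It is linear, time-invariant and causal. Thus $G(s)$ is analytic at $\gamma>0$, and $G(s^*)j^*=[G(s)j]^*$.

(ii) The field behind the lens depends on a source in front of it only through the incident wave, that is, through the field which this source would create at $z>0$ in empty space.

(iii) It is passive: a growing field sends a non-negative energy flux into it. By Poynting's theorem this means
\begin{equation}
\label{pas}
{\rm Re}\,(j^*,Gj)\ge\gamma\|Gj\|^2 .
\end{equation}
In particular, $\|G\|\le1/\gamma$. For an isotropic medium, (iii) follows from ${\rm Re}(s\epsilon)\ge0$ and ${\rm Re}(s\mu)\ge0$.

The object is a layer of electric and magnetic dipoles at $z=-a$, directed along $z$, with real densities $p({\bf r})=(p_e,p_m)$, where ${\bf r}=(x,y)$. The two components generate the two polarizations. The image is the pair $u=(E_z,H_z)$ at $z=d+b$, and we test it with a real pattern $w({\bf r})=(w_e,w_m)$. For $N$ objects $p_i$ with images $u_i$ and $N$ test patterns $w_l$, the transfer matrix is
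\begin{equation}
T_{li}(s)=2\int w_l\cdot u_i\,d^2r .
\end{equation}
A hat denotes the Fourier transform in ${\bf r}$. All patterns are normalized by
\begin{equation}
\label{norm}
\int q\,|\hat p({\bf q})|^2\frac{d^2q}{(2\pi)^2}
=\int q\,|\hat w({\bf q})|^2\frac{d^2q}{(2\pi)^2}=1 .
\end{equation}
Let $k$ be the highest frequency of interest. We consider subwavelength patterns, which contain only harmonics with $q\ge Q>k$, and put
\begin{equation}
K=\sqrt{Q^2-k^2},\qquad \kappa=\sqrt{q^2+s^2},\qquad {\rm Re}\,\kappa>0 .
\end{equation}
In empty space the normal field of the layer is $(q^2/2\kappa)\,\hat p\,e^{-\kappa|z+a|}$. A perfect lens reproduces at $z=d+b$ its value at $z=-a+0$. For $w=p$ it therefore gives $T$ equal to an average of $q/\kappa$. At real $\omega\le k$ this is at least 1, and it is close to 1 when $Q\gg k$.

The first step is to replace the object and the test pattern by weak volume distributions adjacent to the lens. Define the harmonic functions
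\begin{equation}
\hat\varphi=e^{-\kappa a}\,\hat p\,e^{qz}\quad(z<0),\qquad
\hat\chi=e^{-\kappa b}\,\hat w\,e^{-q(z-d)}\quad(z>d).
\end{equation}
Let $U=(\nabla\varphi_e,\nabla\varphi_m)$ at $z<0$ and $V=(\nabla\chi_e,\nabla\chi_m)$ at $z>d$, each being zero elsewhere.

The object creates the same incident wave as a dipole layer of density $\varphi({\bf r},0)$ at $z=0$. The volume polarization $U$ differs from this layer by the gradient of the function equal to $\varphi$ at $z<0$ and to zero at $z>0$. A polarization ${\bf P}$ which is a pure gradient creates ${\bf E}=-{\bf P}$, ${\bf H}=0$, and hence no field outside its support. The same is true of a magnetization. By (ii), the object may thus be replaced by the source $j=-sU$.

Behind the lens both fields are divergence-free, and their harmonics decay as $e^{-\kappa z}$. Integration by parts gives $(V,\psi)=-\int w\cdot u\,d^2r$. Hence, exactly,
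\begin{equation}
\label{TG}
T(s)=2s\,\big(V,G(s)U\big).
\end{equation}
Here $U$ and $V$ stand for sets of $N$ fields. The squared norm of a set means the sum of the squared norms of its members.

The fields $U$ and $V$ depend on $s$. To separate this dependence we use
\begin{equation}
e^{-\kappa a}=\int_0^\infty\frac{a\,e^{-a^2/4\xi}}{\sqrt{4\pi\xi^3}}\;
e^{-(q^2+s^2)\xi}\,d\xi
=\sum_{n=0}^\infty\alpha_n(q)\left(-\frac{s^2}{k^2}\right)^{n},
\end{equation}
which is valid at $|s|\le k<q$. The integral shows that every $\alpha_n(q)$ is positive and decreases with $q$. Putting $s^2=-k^2$ gives $\sum_n\alpha_n(Q)=e^{-Ka}$. Also, $\int_{z<0}|\nabla\varphi|^2dV$ equals the integral in Eq.~(\ref{norm}) taken for $\varphi({\bf r},0)$. It follows that
\begin{equation}
\label{ser}
U=\sum_n(-s^2/k^2)^n\,U_n,\qquad V=\sum_n(-s^2/k^2)^n\,V_n,
\end{equation}
where $U_n$ and $V_n$ are real, do not depend on $s$, and satisfy
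\begin{equation}
\label{beta}
\beta\equiv\sum_n\|U_n\|\le\sqrt N\,e^{-Ka},\qquad
\beta'\equiv\sum_n\|V_n\|\le\sqrt N\,e^{-Kb}.
\end{equation}

The second step is an inequality for $G$. Let $X$ and $Y$ be finite sets of real square integrable fields, and let $F_{li}(s)=(Y_l,G(s)X_i)$. We show that for every $\gamma>0$
\begin{equation}
\label{lem}
\int_0^\infty\ln\det\big(1+F^\dagger F\big)\,d\omega\le\pi\,\|X\|\,\|Y\| .
\end{equation}
By (i) the integrand is even in $\omega$, so it is enough to bound the integral over the whole axis by $2\pi\|X\|\|Y\|$.

Consider the matrix of $G(s)$ between all the fields of both sets. It is analytic at $\gamma>0$, has a non-negative Hermitian part, and is $O(1/\gamma)$. By the Herglotz representation theorem \cite{gt}, any such matrix function equals
\begin{equation}
\label{her}
\int_{-\infty}^{\infty}\frac{dM(\nu)}{s+i\nu},
\end{equation}
where $M$ is a non-negative matrix measure. Its total mass is the limit of $s$ times the matrix as $s\to+\infty$. Since $\|G\|\le1/\gamma$, the diagonal elements of this mass do not exceed $\|X_i\|^2$ and $\|Y_l\|^2$.

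We may approximate $M$ by finite sums of point masses of rank one with the same total mass, so that $F$ converges at every $s$. By Fatou's lemma it is enough to treat such sums. For them
\begin{equation}
F=C^\dagger RB,\qquad R=(-i\omega-A)^{-1},\qquad A=-\gamma-i\Omega,
\end{equation}
where $\Omega$ is a real diagonal matrix. The Frobenius norms of the matrices $B$ and $C$ obey $\|B\|\le\|X\|$ and $\|C\|\le\|Y\|$.

We now use a standard theorem of optimal control \cite{lr}. If all eigenvalues of $A$ have negative real parts, the Riccati equation
\begin{equation}
\label{ric}
A^\dagger P+PA-PBB^\dagger P+CC^\dagger=0
\end{equation}
has a Hermitian solution $P\ge0$ for which the eigenvalues of $A'=A-BB^\dagger P$ also have negative real parts. Multiply Eq.~(\ref{ric}) by $B^\dagger R^\dagger$ on the left and by $RB$ on the right, and note that $-A^\dagger P-PA=(R^\dagger)^{-1}P+PR^{-1}$. This gives Kalman's identity \cite{kal},
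\begin{equation}
1+F^\dagger F=W^\dagger W,\qquad W=1+B^\dagger PRB .
\end{equation}
Here $\det W=\det(-i\omega-A')/\det(-i\omega-A)$. Factorize both determinants and use the elementary integral
\begin{equation}
\label{el}
\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}
\ln\frac{(\omega-\nu')^2+g'^2}{(\omega-\nu)^2+g^2}\,d\omega=2\pi(g'-g),
\qquad g,g'\ge0 .
\end{equation}
The result is
\begin{equation}
\int_{-\infty}^\infty\ln\det(1+F^\dagger F)\,d\omega
=2\pi\,{\rm Re\,tr}(A-A')=2\pi\,{\rm tr}(B^\dagger PB).
\end{equation}
The trace of Eq.~(\ref{ric}) reads $\|PB\|^2=\|C\|^2-2\gamma\,{\rm tr}P\le\|C\|^2$. Therefore ${\rm tr}(B^\dagger PB)\le\|B\|\|PB\|\le\|B\|\|C\|$, which proves Eq.~(\ref{lem}).

Now we combine the two steps. Cut off the series (\ref{ser}) at a finite order. Take for $X$ all the fields $X_n=(\beta/\|U_n\|)^{1/2}U_n$, so that $\|X\|\le\beta$. Then $U=\sum_n c_nX_n$, with
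\begin{equation}
c_n=(-s^2/k^2)^n\,(\|U_n\|/\beta)^{1/2},\qquad
\sum_n|c_n|^2\le1\quad\mbox{at }|s|\le k .
\end{equation}
Construct $Y$ from the $V_n$ in the same way. By Eq.~(\ref{TG}), $T$ is $2sF$ multiplied on both sides by contractions. Its singular values therefore do not exceed those of $2kF$.

Apply Eq.~(\ref{lem}) with $X$ multiplied by $2k\eta$, where $\eta>0$ is arbitrary, and keep only the part $|s|\le k$ of the line of integration. Remove the cutoff at fixed $\gamma$, where $G$ is bounded, and then let $\gamma\to+0$. Fatou's lemma applies to both limits and gives the sum rule
\begin{equation}
\label{sum}
\boxed{\;\int_0^k\ln\det\big(1+\eta^2T^\dagger T\big)\,d\omega
\le2\pi\eta k\,\beta\beta'\le2\pi\eta Nk\,e^{-KL}.\;}
\end{equation}
Should the stationary limit fail to exist at some frequencies, the integrand is understood there as the lower limit. Equation~(\ref{sum}) is our main result. Neither the material nor the thickness of the lens enters it.

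To obtain the resolution, take $N=1$. Suppose that $|T|\ge\theta$ on a set of frequencies of total width $\Delta$ below $k$. The set need not be an interval, and the phase of $T$ is arbitrary. Choosing $\eta=2/\theta$ gives
\begin{equation}
\label{width}
\theta\Delta\le\frac{4\pi}{\ln5}\,k\beta\beta'\le8k\beta\beta' .
\end{equation}
Thus every passive lens obeys
\begin{equation}
\label{res}
Q^2\le k^2+\frac{1}{L^2}\ln^2\frac{8k}{\theta\Delta}.
\end{equation}
The first term is the diffraction limit, and the second bounds what the EW's can add. For $\theta=1/2$ and $\Delta=0.01k$, one finds $Q<1.6k$ if $L$ is one wavelength and $Q<1.01k$ if it is ten wavelengths.

The condition $q\ge Q$ on $w$ was needed only to expand $e^{-\kappa b}$. If $w$ is arbitrary, we may count the gap behind the lens as a part of the lens, and Eq.~(\ref{sum}) holds with $L=a$. This covers devices which magnify the object or convert EW's into propagating waves. Likewise, for arbitrary $p$ it holds with $L=b$, which covers subwavelength focusing of an ordinary beam.

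The sum rule also limits subsequent processing of the image. Let the objects be driven by independent Gaussian signals with flat spectra below $k$, and let each reading contain independent white Gaussian noise. If $\eta^2$ is the ratio of the two spectral densities, the left side of Eq.~(\ref{sum}) divided by $2\pi$ is Shannon's information rate \cite{sh}. It cannot exceed $\eta k\,e^{-KL}$ nats per unit time per pattern.

Next we consider sources of finite duration, again with $N=1$. Let the object vary as $f(t)$, with spectrum in $|\omega|\le k$. By Eq.~(\ref{her}) and the Schwarz inequality, $(V_l,GU_n)$ is the Laplace transform of a kernel bounded by $\|V_l\|\|U_n\|$. According to Eqs.~(\ref{TG}) and (\ref{ser}), this kernel acts on $\pm2k^{-2(n+l)}f^{(2n+2l+1)}$. Bernstein's inequality \cite{boas} states that $\int|f^{(m)}|dt\le k^m\int|f|dt$. Summing over $n$ and $l$, we get at all times
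\begin{equation}
\label{pulse}
\Big|2\int w\cdot u(t)\,d^2r\Big|\le2k\,e^{-KL}\int|f(t')|\,dt' .
\end{equation}
Define the duration by $t_0=\int|f|dt/\max|f|$. The reading can reach $\theta\max|f|$ only if $KL\le\ln(2kt_0/\theta)$. So the logarithmic growth found for the slab \cite{gs,kka} cannot be made faster than logarithmic by any passive lens or band-limited waveform.

For a source switched on as $e^{\gamma t-i\omega_0t}$ we can also find the best constant under the logarithm. Assume that the lens is reciprocal and that $p$ and $w$ are both electric or both magnetic. Let $X$ and $Y$ be real fields of this type with unit norm, on opposite sides of the lens. Then $Z_\pm=(X\pm Y)/\sqrt2$ have unit norm, and reciprocity gives
\begin{equation}
2(Y,GX)=(Z_+,GZ_+)-(Z_-,GZ_-).
\end{equation}
For a single real field the measure in Eq.~(\ref{her}) is even, by (i). Hence $(Z_\pm,GZ_\pm)=s\int dM_\pm(\nu)/(s^2+\nu^2)$, with masses at most 1. The points $1/(s^2+\nu^2)$ lie on a circle through the origin of diameter $1/|{\rm Im}\,s^2|=1/(2\gamma\omega_0)$. Both integrals lie in the disc bounded by this circle, so that $|(Y,GX)|\le|s|/(4\gamma\omega_0)$. Inserting this in Eqs.~(\ref{TG}), (\ref{ser}) and (\ref{beta}) with $k=|s|$ gives
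\begin{equation}
|T(\gamma-i\omega_0)|\le\frac{\omega_0^2+\gamma^2}{2\gamma\omega_0}\,e^{-KL}.
\end{equation}
A pattern can therefore be transmitted with $|T|\ge1/2$ only if
\begin{equation}
\label{res2}
KL\le\ln\left(\frac{\omega_0}{\gamma}+\frac{\gamma}{\omega_0}\right).
\end{equation}

Let us see how close the Veselago lens comes to these limits. Take $L=d$, write $\omega=is$ also off the real axis, and put
\begin{equation}
\epsilon=\mu=\sigma-1-\sigma\,\omega_0^2/\omega^2,\qquad\sigma\ge1 .
\end{equation}
This medium is passive, and $\epsilon=\mu=-1$ at $\omega_0$. The value $\sigma=2$ gives the Drude law, and $\sigma=1$ gives the dispersion of an ideal left-handed transmission line. Matching the fields at the interfaces gives the usual ratio of a harmonic of the image to that of the object,
\begin{equation}
\tau=\frac{(1-\varrho^2)\,e^{(\kappa'-\kappa)d}}{1-\varrho^2e^{2\kappa'd}},\qquad
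\varrho=\frac{\kappa'+\mu\kappa}{\kappa'-\mu\kappa}
=\frac{q^2(1-\mu^2)}{(\kappa'-\mu\kappa)^2},
\end{equation}
where $\kappa'^2=q^2-\mu^2\omega^2$. Let $q\to\infty$ at fixed $\omega_0$, $d$ and $v=\sigma e^{qd}(\omega-\omega_0)/\omega_0$. Then $\kappa-q$ and $\kappa'-q$ tend to zero, while $\varrho\sim\sigma(\omega-\omega_0)/\omega_0$. We recover the known two-mode form \cite{hal,gs,mer}
\begin{equation}
\label{two}
\tau\to\frac{1}{1-v^2}.
\end{equation}

Choose patterns $w_i=p_i$, orthonormal in the sense of Eq.~(\ref{norm}), in a ring $Q\le q\le Q+\delta q$. Let $Q\to\infty$ with $\delta q\to0$ and $k=\omega_0(1+1/Qd)$. Then $T$ tends to the unit matrix times (\ref{two}). By Eq.~(\ref{el}),
\begin{equation}
\int_{-\infty}^\infty\ln\left[1+\frac{\eta^2}{(1-v^2)^2}\right]dv
=4\pi\,{\rm Im}\sqrt{1+i\eta}.
\end{equation}
Since $d\omega=\omega_0e^{-Qd}dv/\sigma$, the ratio of the first member of Eq.~(\ref{sum}) to the last is in the limit at least $(2/\sigma\eta)\,{\rm Im}\sqrt{1+i\eta}$. This tends to $1/\sigma$ at small $\eta$. The case $\sigma=1$ shows that the constant $2\pi$ cannot be reduced for any $N$.

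For the switched source $v=i\sigma\gamma e^{Qd}/\omega_0$, and (\ref{two}) falls to $1/2$ at $Qd=\ln(\omega_0/\sigma\gamma)$. At $\sigma=1$ this differs from the limit (\ref{res2}) by a quantity which vanishes as $\gamma\to0$. In this sense the Veselago lens is the best reciprocal passive lens.

At real frequencies (\ref{two}) lies between $1$ and $3/2$ for $v^2\le1/3$. This is a band of width $\Delta=2\omega_0e^{-Qd}/(\sqrt3\sigma)$. The corresponding $Qd$ is asymptotically below the limit (\ref{res}) for $\theta=1$ by $\ln(4\sqrt3\sigma)$, which is less than 3 for the Drude law. Thus the highest resolution attainable by passive lenses is
\begin{equation}
QL=\ln(k/\Delta)+O(1),\qquad\Delta/k\to0,
\end{equation}
at fixed $kL$. We have not found the exact $O(1)$ term here. Note also that the medium with $\sigma=1$ satisfies (i)--(iii) but does not become transparent at infinite frequency. If transparency is required, our examples determine the best constant in Eq.~(\ref{sum}) only within a factor of 2, and that in Eq.~(\ref{res2}) within $\ln2$.

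Now we return to the focus of a point source. Let the lens be invariant under translations in the $x$-$y$ plane and otherwise arbitrary. The image of a unit electric dipole directed along $z$ is
\begin{equation}
E_z({\bf r}_0)=\int\tau({\bf q},\omega)\,\frac{q^2}{2\kappa}\,
e^{i{\bf q}\cdot{\bf r}_0}\frac{d^2q}{(2\pi)^2}.
\end{equation}
At $\omega=k$ and $\tau=1$ the propagating waves alone give a peak of height $E_0=k^3/6\pi$. Let $E_Q$ be the part of the integral with $q>Q$. Then $2E_Q$ equals $T$ for the patterns $\hat p_e=1$ and $\hat w_e=e^{-i{\bf q}\cdot{\bf r}_0}$, restricted to $q>Q$. They are not normalized, but Eq.~(\ref{width}) requires only that $\beta$ and $\beta'$ be finite.

Assume $Qa\ge1$ and $Qb\ge1$. Divide the spectrum of $p$ into the rings $m\le a(\sqrt{q^2-k^2}-K)<m+1$, with $m=0,1,\dots$ The outer radius of ring $m$ is at most $(m+2)Q$, so its integral (\ref{norm}) is at most $(m+2)^3Q^3/6\pi$. Applying Eq.~(\ref{beta}) to each ring and using the triangle inequality, we get
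\begin{equation}
\beta\le\sqrt{\frac{Q^3}{6\pi}}\;e^{-Ka}\sum_{m=0}^\infty(m+2)^{3/2}e^{-m}
<7\sqrt{\frac{Q^3}{6\pi}}\;e^{-Ka},
\end{equation}
and similarly for $\beta'$. By Eq.~(\ref{width}), at any given point of the image plane the frequencies below $k$ at which $|E_Q|\ge\delta\,E_0$ have total width
\begin{equation}
\label{spot}
\Delta\le\frac{196}{\delta}\left(\frac Qk\right)^3k\,e^{-KL}.
\end{equation}
For $kL\gg1$ one may take $K=\sqrt{k/L}$. Then $Q$ exceeds $k$ by less than $1/2L$, while $\Delta/k$ is at most of order $\delta^{-1}e^{-\sqrt{kL}}$.

Our results can be understood from the uncertainty relation between time and frequency. An EW reaches the lens with amplitude $e^{-Ka}$ and must leave it with amplitude $e^{Kb}$. The outgoing wave stores energy in the vacuum, where no choice of material can remove it. Equation~(\ref{pulse}) says that the weak incident wave needs a time of order $e^{KL}/k$ to supply this energy, and the bandwidth is the inverse of this time. Stored external energy plays the same role in Chu's limit for small antennas \cite{chu}.

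It remains to compare our results with earlier ones. The focal field $i\sin(kr)/r$ of Ref.~\cite{pe} is exactly the contribution of $q<k$ to the field of a scalar point source. Equation~(\ref{spot}) shows, for the full vector problem, when the finer harmonics may be omitted. It does so for every planar passive lens and without the Kirchhoff approximation. Pendry's solution \cite{pen} refers to a single frequency, about which an integral bound says nothing. Compared with the best homogeneous slab of Ref.~\cite{lss}, Eq.~(\ref{res}) with $\theta=1/2$ shows that at $Q\gg k$ no structure can add more than $\ln8$ to $QL$. Multilayers gain resolution by reducing $L$ \cite{ram,lss}, in agreement with this. Active, nonlinear and time-modulated lenses are outside our assumptions.

Bounds on logarithmic integrals go back to Bode and Fano \cite{bf}. Herglotz functions have given geometry-independent limits to cloaking \cite{cm}, and complex frequencies were used to bound bandwidths in Refs.~\cite{has,shim}. Closest in method are the near-field sum rules of Shim {\it et al.} \cite{shim} for the density of states, and the work of Zhang, Monticone and Miller \cite{zmm}, who used a matrix representation like Eq.~(\ref{her}) to bound heat transfer. Those sum rules constrain the dissipative part of the response. A lossless lens works between its resonances, where that part vanishes, and Eq.~(\ref{sum}) bounds the whole transmission. The Shannon-type limits of Amaolo {\it et al.} \cite{ama} and of Cang and Wang \cite{cw} also cover wide classes of structures, but they refer to one frequency and depend on the material losses. They are complementary to Eq.~(\ref{sum}), which remains finite when the losses vanish.

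To conclude, we have obtained a sum rule with a sharp constant for the transmission of EW's by any linear passive lens. At a given working distance the resolution can improve only as the logarithm of the inverse bandwidth, and the Veselago lens already attains this law.

\end{document}
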